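\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A Short Proof of the Product Formula for Shifted Ribbon Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short bijective proof of Kantarc\i\ O\u{g}uz's theorem that the $k$-ribbon Q-function of a shifted shape is the product of the Q-functions of its $k$-quotient. We encode semi-standard $k$-ribbon tableaux by a game with beads on directed paths, whose rules do not involve $k$. Decoding each path with $k=1$ gives the theorem, for every positive integer $k$ and for skew shapes as well.
\end{abstract}
\maketitle

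\section{Introduction}

A $k$-ribbon tableau of an unshifted shape carries the same information as a tuple of ordinary tableaux on its $k$-quotient \cite{JK,SW}. The generating function of these tableaux is therefore a product of Schur functions, and the LLT polynomials \cite{LLT} are $q$-analogues of such products. For shifted shapes, cores and quotients were studied by Morris and Yaseen \cite{MY}. Kantarc\i\ O\u{g}uz \cite{KO} defined semi-standard ribbon tableaux in this setting and proved that their generating function is a product of skew Schur Q-functions. In particular it is symmetric, Schur positive and Schur Q-positive.

The proof in \cite{KO}, which is the only one we know of, has three stages. The first matches standard ribbon tableaux with standard fillings of the quotient. The second extends this to the semi-standard case by standardization, checking the tableau conditions in both directions. This produces fillings of a new kind, called folded tableaux, and the third stage is an algorithm that converts them into ordinary ones.

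We replace the three stages by one proposition, used twice. It says that the ribbons labeled $j'$ or $j$ describe beads jumping along disjoint segments of an abacus, and that each segment can be marked in exactly two ways. This description depends neither on $k$ nor on the numbering of the positions. So we can encode a $k$-ribbon tableau by its jumps, and decode the jumps on each track of the abacus as a $1$-ribbon tableau. No standard tableaux, standardization or folded tableaux are needed. The proof of the product formula quotes no outside result. As in \cite{KO}, positivity then follows from the known positivity of Q-functions.

Several ingredients are borrowed. The definitions and the theorem are those of \cite{KO}. Joining conjugate runners into one track is the usual description of the bar quotient \cite{MY,Ol}. Lemma \ref{lem:move} is the abacus correspondence of \cite{KO} in this notation, and the corner cell in the proof of Lemma \ref{lem:head} is also used there. We prove both lemmas in full. Recording strips by monotone words of diagonals comes from Fomin and Greene \cite{FG} and Lam \cite{La}, and words that decrease and then increase play this role in type B \cite{FK,Se}. For $k=1$, our proposition is the classical fact that a connected border strip has two fillings by $j'$ and $j$ \cite[III.8]{Ma}. Marks are rearranged along such strips in the third stage of \cite{KO}, and also by Hawkes \cite{Ha}. Our contribution is to count the markings directly on the $k$-abacus, which makes the intermediate bijections unnecessary.

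Section 2 contains the definitions and the statement of the theorem. In Section 3 we translate ribbons into moves of beads, and in Section 4 we count the markings. In Section 5 we deduce the theorem and work out an example.

\section{Preliminaries}

\subsection{Shifted Tableaux}

The \emph{shifted diagram} of a strict partition $\lambda=(\lambda_1>\lambda_2>\cdots)$ consists of the cells $(r,c)$ with $r\le c\le \lambda_r+r-1$, rows being counted from the bottom. Shifted diagrams are the finite order ideals of $\{(r,c):1\le r\le c\}$ under the coordinatewise order. The cell $(r,c)$ lies on \emph{diagonal} $c-r+1$, and diagonal $1$ is the \emph{main diagonal}. We write $t\in\lambda$ if $t$ is a part of $\lambda$, while $\nu\subset\lambda$ and $\lambda/\nu$ refer to diagrams.

A \emph{semi-standard tableau} of shape $\lambda/\nu$ is a filling by the letters $1'<1<2'<2<\cdots$ in which rows and columns weakly increase, no row repeats a marked letter $j'$, and no column repeats an unmarked letter $j$. Its \emph{weight} has one factor $x_j$ for each entry $j'$ or $j$. The sum of the weights is $Q_{\lambda/\nu}(X)$, and $Q_\lambda=Q_{\lambda/\varnothing}$ is \emph{Schur's Q-function}.

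Let $\delta_n=(n,n-1,\ldots,1)$. An unshifted Young diagram $\gamma$ with at most $n$ rows is a translate of $(\gamma+\delta_n)/\delta_n$. The tableaux and the Q-function $Q_\gamma$ of an unshifted diagram are always those of this skew shape.

The following facts are used only for Corollary \ref{cor:pos}.

\begin{thm}[{\cite{St}, \cite[III.8]{Ma}}]\label{thm:St}
Schur's Q-functions are symmetric and Schur positive. Every $Q_{\lambda/\nu}$ and every product $Q_\lambda Q_\nu$ is a linear combination of Schur's Q-functions with non-negative integer coefficients.
\end{thm}

\subsection{Shifted Ribbon Tableaux}

A \emph{single ribbon} is a nonempty connected skew-shifted diagram with at most one cell on each diagonal. Its \emph{head} is its cell on the diagonal of largest value. A \emph{double ribbon} is a diagram $\rho/\nu$ made of two single ribbons $\sigma/\nu$ and $\rho/\sigma$ that both meet the main diagonal, the second at least as large as the first. Its head is that of $\rho/\sigma$. A \emph{$k$-ribbon} is a ribbon of either kind with $k$ cells. Removing $k$-ribbons from $\lambda$ for as long as possible leaves the \emph{$k$-core} of $\lambda$, whose uniqueness will come out of the proof.

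A skew-shifted diagram is a \emph{horizontal} (resp.\ \emph{vertical}) \emph{$k$-strip} if it can be built by successively adding zero or more $k$-ribbons, each head strictly to the right of (resp.\ strictly above) the previous one.

\begin{defn}[\cite{KO}]
A \emph{semi-standard $k$-ribbon tableau} of shape $\lambda/\nu$ is a chain of shifted diagrams
\[
\nu=\lambda^{(0)}\subset\lambda^{(1')}\subset\lambda^{(1)}\subset\lambda^{(2')}\subset\lambda^{(2)}\subset\cdots,
\]
eventually equal to $\lambda$, in which $\lambda^{(j')}/\lambda^{(j-1)}$ is a vertical $k$-strip and $\lambda^{(j)}/\lambda^{(j')}$ is a horizontal $k$-strip. The ribbons of these strips are labeled $j'$ and $j$ respectively, and each contributes a factor $x_j$ to the weight. The sum of the weights is $RQ^{(k)}_{\lambda/\nu}(X)$. When $\nu$ is the $k$-core of $\lambda$, we speak of shape $\lambda$ and write $RQ^{(k)}_\lambda(X)$.
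\end{defn}

A $1$-ribbon is a cell, and a horizontal (resp.\ vertical) $1$-strip is a skew-shifted diagram with at most one cell in each column (resp.\ row). Hence semi-standard $1$-ribbon tableaux are just semi-standard tableaux.

\subsection{The Product Formula}

Let $\alpha$ and $\beta$ be strict partitions with $a$ and $b$ parts. The unshifted diagram $\alpha\diamond\beta$ is formed by deleting the first $|a-b|$ columns of the taller one, transposing $\alpha$, and gluing the two along their main diagonals. In coordinates, the cell $(r,c)$ of $\beta$ goes to $(r,c+a-b)$, the cell $(r,c)$ of $\alpha$ goes to $(c+b-a,r)$, and images with a non-positive coordinate are discarded. Both main diagonals land on $\mathfrak d=\{(r,c):c-r=a-b\}$.

For $1\le i\le k$, let $\alpha^{(i)}$ be the strict partition whose parts are the $t\geq 1$ with $(t-1)k+i\in\lambda$. The \emph{$k$-quotient} of $\lambda$ consists of the shifted shape $\alpha^{(k)}$ and the unshifted shapes
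\[
\mu_i=\alpha^{(i)}\diamond\alpha^{(k-i)}\quad(0<i<k/2),\qquad\qquad
\mu_{k/2}=\alpha^{(k/2)}\diamond\varnothing\quad(k\text{ even}).
\]

\begin{thm}[Kantarc\i\ O\u{g}uz \cite{KO}]\label{thm:main}
For every $k\ge1$ and every strict partition $\lambda$, there is a weight-preserving bijection between semi-standard $k$-ribbon tableaux of shape $\lambda$ and tuples of semi-standard tableaux of shapes $\alpha^{(k)},\mu_1,\ldots,\mu_{\lfloor k/2\rfloor}$. Hence
\[
RQ^{(k)}_\lambda(X)=Q_{\alpha^{(k)}}(X)\prod_{i=1}^{\lfloor k/2\rfloor}Q_{\mu_i}(X).
\]
\end{thm}

\section{The Unfolded Abacus}

Fix $N\ge1$ with $\lambda_1\le Nk$. All the shapes in a tableau of shape $\lambda/\nu$ have parts at most $Nk$, and we consider only such shapes. The \emph{$k$-abacus} has \emph{positions} $0,1,\ldots,Nk$, arranged in directed paths called \emph{tracks}:
\begin{align*}
\Gamma_0&:\quad 0\to k\to 2k\to\cdots\to Nk,\\
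\Gamma_i&:\quad (N-1)k+i\to\cdots\to k+i\to i\to k-i\to 2k-i\to\cdots\to Nk-i &&(0<i<k/2),\\
\Gamma_i&:\quad (N-1)k+i\to\cdots\to k+i\to i &&(i=k/2).
\end{align*}
We name each edge by its larger endpoint, so that edge $d$ joins $d$ and $|d-k|$, for $k/2<d\le Nk$. Along each track the names first decrease and then increase, where either phase may be absent.

We display a strict partition as follows. A position congruent to one of $1,\ldots,\lfloor k/2\rfloor$ modulo $k$ holds a bead when it is \emph{not} a part. Any other positive position holds a bead when it is a part. Position $0$ holds an unlimited supply of beads. For example, with $k=5$ and $N=2$, the shape $(9,8,6,2)$ has no beads on $\Gamma_0$ apart from the supply, and its other tracks are
\[
\underset{6}{\circ}\to\underset{1}{\bullet}\to\underset{4}{\circ}\to\underset{9}{\bullet}
\qquad\qquad
\underset{7}{\bullet}\to\underset{2}{\circ}\to\underset{3}{\circ}\to\underset{8}{\bullet}.
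\]

The \emph{move} $d$ slides a bead forward along edge $d$ into an empty position. If $d>k$, it replaces the part $d-k$ by a new part $d$, whichever way the edge points. If $d=k$, it inserts a new part $k$. If $d<k$, it inserts two new parts $d$ and $k-d$.

\begin{lem}\label{lem:move}
Adding a $k$-ribbon with head on diagonal $d$ is the same as making the move $d$.
\end{lem}

\begin{proof}
Let $m_j(\rho)$ be the number of parts of $\rho$ that are at least $j$. Diagonal $j$ of $\rho$ occupies rows $1,\ldots,m_j(\rho)$, and $m_j(\rho)-m_{j+1}(\rho)$ is $1$ if $j\in\rho$ and $0$ otherwise. In particular, the top cells of consecutive nonempty diagonals are adjacent. So $\rho/\nu$ is a single ribbon on diagonals $e+1,\ldots,d$ if and only if $m_j(\rho)-m_j(\nu)$ is $1$ for $e<j\le d$ and $0$ otherwise. This means that $\rho$ arises from $\nu$ by replacing the part $e$ by $d$, or by inserting $d$ if $e=0$. Single $k$-ribbons are therefore the moves $d\ge k$. Double $k$-ribbons are the insertions of two parts with sum $k$, necessarily distinct, and these are the moves $d<k$.
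\end{proof}

\begin{lem}\label{lem:head}
Horizontal (resp.\ vertical) $k$-strips correspond bijectively to strictly increasing (resp.\ decreasing) sequences of moves.
\end{lem}

\begin{proof}
Let $\sigma/\nu$ and $\rho/\sigma$ be $k$-ribbons with heads $(r,c)$ and $(r',c')$. We cannot have $r'\le r$ and $c'\le c$, because the second head is outside $\sigma$. Nor can we have $r'>r$ and $c'>c$. Indeed, the cell $(r,c')$ of $\rho$ would then be on a larger diagonal than both heads, so it would lie in $\nu$, and so would $(r,c)$. Thus either $c'>c$ and $r'\le r$, and the diagonal of the head increases, or $r'>r$ and $c'\le c$, and it decreases. Now apply Lemma \ref{lem:move}. A strip determines its moves, since the number of times an edge is used equals the gain in the number of beads beyond it on its track.
\end{proof}

\section{Jumps and Markings}

The \emph{segments} of a set $D$ of edges are the maximal paths formed by edges of $D$. Distinct segments have no position in common.

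\begin{defn}
Given an arrangement of beads, a \emph{round} is a set $D$ of edges, each of whose segments starts at a bead and ends at an empty position. We play the round by letting the bead at the start of each segment jump to its end, leaving all other beads in place. A \emph{signed round} is a round with a sign $+$ or $-$ on each segment. A \emph{game} from $\nu$ to $\lambda$ is a sequence of signed rounds $D_1,D_2,\ldots$, all but finitely many empty, which played in turn take $\nu$ to $\lambda$. Its weight is $\prod_jx_j^{|D_j|}$.
\end{defn}

\begin{prop}\label{prop:game}
There is a weight-preserving bijection between semi-standard $k$-ribbon tableaux of shape $\lambda/\nu$ and games from $\nu$ to $\lambda$ on the $k$-abacus.
\end{prop}

\begin{proof}
Fix $\lambda^{(j-1)}$. We match the ways of adding the ribbons labeled $j'$ and $j$ with the signed rounds. By Lemma \ref{lem:head}, these ribbons amount to a decreasing sequence of marked moves followed by an increasing sequence of unmarked moves. No move $d$ occurs in both: it creates the part $d$, and the moves in between, being smaller, do not touch position $d$. So the sequence is described by a set $D$ of edges, some of them marked, and its order is given by the rule
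\begin{equation}\label{eq:rule}
\text{of two edges of $D$, the larger comes first if and only if it is marked.}
\end{equation}

It remains to decide which marked sets $D$ give a sequence that can be played. This can be checked at each position separately, as all we need is that each departure finds the position occupied and each arrival finds it empty.
\begin{itemize}
\item The start of a segment sees only a departure, and the end sees only an arrival. The conditions at these positions say exactly that $D$ is a round.
\item An interior position of a segment sees one arrival and one departure, so it ends as it began. The departure must come first if the position is initially occupied, and second otherwise. By \eqref{eq:rule}, this condition just prescribes whether the larger of the two edges meeting there is marked.
\end{itemize}
The names along a segment decrease and then increase. So its smallest edge is the larger one at no interior position, and every other edge is the larger one at exactly one interior position. Hence the marking of the smallest edge is free, and each of the other markings is prescribed exactly once. Give the segment the sign $-$ if its smallest edge is marked, and $+$ otherwise.

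This is the required matching. Playing the round gives $\lambda^{(j)}$, and $|D|$ is the number of ribbons labeled $j'$ or $j$. Applying it for $j=1,2,\ldots$ proves the proposition.
\end{proof}

\section{Quotients of Ribbon Tableaux}

Renumber the positions of $\Gamma_0$ as $0,1,2,\ldots$, and those of each other track as $1,2,3,\ldots$, following the arrows. Let $\lambda^{[i]}$ be the strict partition formed by the new numbers of the occupied positive positions of $\Gamma_i$.

\begin{thm}\label{thm:skew}
Let $\nu$ be obtained from $\lambda$ by removing $k$-ribbons. There is a weight-preserving bijection between semi-standard $k$-ribbon tableaux of shape $\lambda/\nu$ and tuples of semi-standard tableaux of shapes $\lambda^{[i]}/\nu^{[i]}$, for $0\le i\le k/2$. Hence
\[
RQ^{(k)}_{\lambda/\nu}(X)=\prod_{i=0}^{\lfloor k/2\rfloor}Q_{\lambda^{[i]}/\nu^{[i]}}(X).
\]
\end{thm}

\begin{proof}
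Encode the ribbon tableau as a game by Proposition \ref{prop:game}. A game is a tuple of independent games, one on each track, and its rules do not refer to the numbers of the positions. After renumbering, the games on $\Gamma_i$ are precisely the games from $\nu^{[i]}$ to $\lambda^{[i]}$ on the $1$-abacus $0\to1\to2\to\cdots$. For $i>0$ the extra edge $0\to1$ cannot be used, because $\nu^{[i]}$ and $\lambda^{[i]}$ have equally many parts. Now decode each of these games by Proposition \ref{prop:game} with $k=1$.
\end{proof}

All that is left is to recognize the shapes.

\begin{lem}\label{lem:shape}
We have $\lambda^{[0]}=\alpha^{(k)}$. If $i>0$ and $\lambda^{[i]}$ has $n$ parts, then $\lambda^{[i]}=\mu_i+\delta_n$.
\end{lem}

\begin{proof}
The first claim is immediate. For the second, put $\rho=\lambda^{[i]}$ and write $\mu_i=\alpha\diamond\beta$ as in its definition, where $\alpha$ and $\beta$ have $a$ and $b$ parts. Let $g_1<g_2<\cdots$ be the positive integers that are not parts of $\rho$. By the bead convention, $n=N-a+b$ and
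\[
\rho_r=N+\beta_r\quad(r\le b),\qquad\qquad g_s=N+1-\alpha_s\quad(s\le a),
\]
while $\rho_r\le N<g_s$ for $r>b$ and $s>a$.

Let $\gamma=\rho-\delta_n$. Then $\gamma_r=\rho_r-(n+1-r)$ counts the $g_s$ below $\rho_r$. So $(r,s)$ is a cell of the unshifted diagram $\gamma$ exactly when $g_s<\rho_r$, and column $s$ has height $n-(g_s-s)$. Thus row $r\le b$ of $\gamma$ ends in column $\beta_r+r-1+a-b$, column $s\le a$ ends in row $\alpha_s+s-1+b-a$, and every cell lies in one of these rows or columns. It follows that the part of $\gamma$ weakly below $\mathfrak d$ is the image of $\beta$, and the part weakly above $\mathfrak d$ is the image of $\alpha$. That is, $\gamma=\alpha\diamond\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu$ be obtained from $\lambda$ by removing $k$-ribbons for as long as possible. By Lemma \ref{lem:move}, no bead of $\nu$ can slide backward, into an empty position or into the supply. So $\nu^{[0]}=\varnothing$, and for $i>0$ we have $\nu^{[i]}=\delta_n$, where $n$ is the number of parts of $\lambda^{[i]}$. In particular the $k$-core is unique. By Lemma \ref{lem:shape}, the shapes in Theorem \ref{thm:skew} are $\alpha^{(k)},\mu_1,\ldots,\mu_{\lfloor k/2\rfloor}$.
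\end{proof}

\begin{cor}[\cite{KO}]\label{cor:pos}
The function $RQ^{(k)}_\lambda(X)$ is symmetric, Schur positive and Schur Q-positive.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:St}.
\end{proof}

\begin{rmk}
Although we have not needed them, the folded tableaux of \cite{KO} can be read off from \eqref{eq:rule}. In a folded tableau on $\mu_i$, the restrictions on repeated marked and unmarked letters are exchanged weakly above $\mathfrak d$. Equivalently, the numbers weakly increase along rows and columns, and of two adjacent cells with equal numbers, the one farther from $\mathfrak d$ is marked exactly when it is the left or the lower one. No number can then repeat on a diagonal, since in a $2\times2$ square of equal numbers a cell farthest from $\mathfrak d$ would be both marked and unmarked. So the cells numbered $j$ are added by distinct moves on $\Gamma_i$, which form a round, with adjacent cells corresponding to adjacent edges. The names of the edges increase away from $\mathfrak d$, so the condition on the marks is the one imposed by \eqref{eq:rule}. Thus copying the label of each ribbon, with its mark, into the cell that its move adds is a bijection onto the folded fillings of the quotient.
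\end{rmk}

We close with an example. Take $k=3$, $N=2$ and $\lambda=(5,4,2,1)$, whose $3$-core is empty. All moves take place on the track $4\to1\to2\to5$, with edges named $4,2,5$, and a game leads from ${\bullet}{\bullet}{\circ}{\circ}$ to ${\circ}{\circ}{\bullet}{\bullet}$. In a game with two rounds, edge $2$ is used in both, and each of the edges $4$ and $5$ is used in a round of our choice. Each round has one segment, so
\[
RQ^{(3)}_{(5,4,2,1)}(x_1,x_2)=4x_1x_2(x_1+x_2)^2=Q_{(4,3)/(2,1)}(x_1,x_2).
\]
For instance, $D_1=\{4,2,5\}$ and $D_2=\{2\}$ encode the ribbons of $\varnothing\subset(2,1)\subset(4,2)\subset(5,4)\subset(5,4,2,1)$ with labels $1^*,1,1,2^*$, where $j^*$ is $j$ or $j'$ according to the sign in round $j$. After renumbering, the edges are named $2,3,4$, and the same game decodes to the tableau
\[
\begin{array}{|c|c|}\hline 1^*&2^*\\\hline 1'&1\\\hline\end{array}
\]
of shape $\mu_1=(2,2)$.

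\end{document}
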